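# Sp(2g,Z) duality of multi-field Born-Infeld theory from non-linear self-dual electrodynamics on a Riemann surface

Claude

*Autonomous unpublished manuscript*

## Abstract

We reduce the non-linear self-dual two-form theory of the five-brane on a closed Riemann surface of any genus $g\geq1$, to all orders in the field strength. The result is a Lorentz invariant Born-Infeld theory of $g$ vector fields, which can be written with manifest $Sp(2g,Z)$ duality. It is Maxwell theory coupled to an auxiliary point of Teichmüller space, whose potential is the energy of a harmonic map. For $g\geq2$ the zero mode ansatz is inconsistent, and our action includes the Kaluza-Klein modes that it misses. Every constant solution lifts to an exact solution in 6 dimensions. For varying fields below an explicit bound on the momentum density, the error is at most proportional to the size of the surface. On a hyperbolic surface no continuous duality survives, and for a generic surface with $g\geq5$ the only classical dualities are the geometric ones.

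## Introduction

Electric-magnetic duality in four dimensions often has a geometric explanation in six. A free self-dual two-form on a Riemann surface of genus $g$ gives $g$ Maxwell fields. Their couplings form the period matrix of the surface, and $Sp(2g,Z)$ duality is the freedom to choose a basis of cycles [1].

The two-form on the M-theory five-brane is not free [2]. In [3], Berman reduced this non-linear theory on a flat torus. He obtained Born-Infeld theory with its $SL(2,Z)$ duality, together with a duality symmetric action of Schwarz-Sen type [4]. The treatment of the axion and of the other three-brane fields was completed in [5]. Bandos, Lechner, Sorokin and Townsend later showed that the same reduction gives a one-to-one correspondence between non-linear chiral two-form theories and duality invariant theories of one vector field [6]. Russo and Townsend determined which of these are causal [7].

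All of these results rely on the translation symmetry of the torus. On surfaces of higher genus the two-form has been reduced as a free field, or to lowest order in its field strength [1,8]. Born-Infeld theories with several vector fields have been constructed directly in four dimensions, by imposing continuous duality or supersymmetry [9]. As far as we know, the theory that actually comes from the non-linear two-form at $g\geq2$ has not been found. The obstacle is that the zero modes act as sources for the Kaluza-Klein modes, and the effect does not go away as the surface shrinks.

We shall carry out this reduction for every genus. The equation for the Kaluza-Klein modes is a minimal surface equation, and the theory of harmonic maps turns it into an equation for finitely many variables. These variables are the moduli of a second, auxiliary complex structure on the surface. The main result is the action (13) and its Lorentz covariant form (14). It differs from the torus case in one important respect. There the classical duality group is continuous and only quantization makes it discrete. On a hyperbolic surface it is discrete already in the classical theory.

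We first recall the six-dimensional action and fix our notation for the surface. We then perform the reduction and recover Born-Infeld theory at $g=1$. Next we compare solutions of the reduced theory with solutions of the full equations, and study the duality group. We end with other non-linear theories and the limits of the results.

## The self-dual action and duality

We use the action of [2] on a fixed spacetime $\mathbb R\times N^5$, with unit tension and with the auxiliary scalar $a$ fixed by $da=dt$. Let $\mathcal B$ be the two-form potential on $N^5$, with $H=d\mathcal B$ and $\tilde H=*_5H$. Then

$$S=\int dt\int_{N^5}\Big[-\tfrac12\dot{\mathcal B}\wedge H-W(H)\,\mathrm{vol}\Big],\qquad W=\sqrt{\det(1+\tilde H)}=\sqrt{(1+\lambda_1^2)(1+\lambda_2^2)}.\tag{1}$$

Here $\lambda_1\geq\lambda_2\geq0$ are the skew eigenvalues of $\tilde H$. Equivalently, $W^2=1+|\tilde H|^2+\frac14|\tilde H\wedge\tilde H|^2$. The product $\lambda_1\lambda_2$ is the magnitude of the momentum density.

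For a two-form $K$ we write $K\wedge H=(K\cdot H)\,\mathrm{vol}$, and we define the two-form $W'(H)$ by $\delta W=W'(H)\cdot\delta H$. The field equations are

$$\dot H=-dK,\qquad dH=0,\qquad K=W'(H).\tag{2}$$

Now let $\Sigma$ be a closed oriented surface of genus $g$. Choose closed one-forms $\gamma_M=(\alpha_I,\beta^I)$, $I=1,\dots,g$, representing a canonical basis of $H^1(\Sigma,Z)$. A conformal structure $j$ on $\Sigma$ has normalized holomorphic one-forms $\omega_I$. The intersection and period matrices are defined by

$$L_{MN}=\int_\Sigma\gamma_M\wedge\gamma_N=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad[\omega_I]=[\alpha_I+\tau_{IJ}\beta^J],\qquad\tau=X+iY,\quad Y>0.\tag{3}$$

The class with coefficients $B^M=(B^I,D_I)$ has the $j$-harmonic representative $b=\mathrm{Re}(Z^I\omega_I)$, where $Z=B-iY^{-1}(D-XB)$. This representative minimizes the norm in its class, and

$$\int_\Sigma b\wedge*_jb=\mathcal M_{MN}B^MB^N=B^TYB+(D-XB)^TY^{-1}(D-XB).\tag{4}$$

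Diffeomorphisms homotopic to the identity do not change $\tau$ or $\mathcal M$. So these depend only on the class $m$ of $j$ in the Teichmüller space $\mathcal T_g$. A change of canonical basis acts on $B^M$ by a matrix $\Lambda\in Sp(2g,Z)$ and sends $\mathcal M$ to $\Lambda^{-T}\mathcal M\Lambda^{-1}$.

## Dimensional Reduction

We take $N^5=\mathbb R^3\times\Sigma$ with metric $dx^2+\varepsilon^2h$, so that $\varepsilon$ measures the size of the surface. We assume that $h$ is flat if $g=1$ and has negative curvature if $g\geq2$. Every Riemann surface has such a metric.

Write $\sigma^i=*_3dx^i$, and let $y$ be coordinates on $\Sigma$. To the zero mode ansatz of [3] we add three arbitrary functions $\varphi_i(t,x,y)$:

$$\mathcal B=\varepsilon\,(A^M\wedge\gamma_M+\varphi_i\sigma^i),\qquad H=\varepsilon\,(\sigma^i\wedge b_i+\nabla\!\cdot\!\varphi\;d^3x),\qquad b_i=B_i^M\gamma_M+d_\Sigma\varphi_i.\tag{5}$$

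Here $\mathbf B^M=\nabla\times\mathbf A^M$.

The $\varphi_i$ drop out of the kinetic term, because each term containing them either has four legs along $\mathbb R^3$ or is exact on $\Sigma$. In $\tilde H$, the $b_i$ fill an off-diagonal $3\times2$ block. The term $\nabla\cdot\varphi$ has both legs on $\Sigma$, and so it does not contribute to $\tilde H\wedge\tilde H$. Dropping an overall factor $\varepsilon^2$, we find

$$S=\int d^4x\Big[-\tfrac12L_{MN}\dot{\mathbf A}^M\!\cdot\mathbf B^N-\int_\Sigma d^2y\sqrt{\det\hat h+\varepsilon^2(\nabla\!\cdot\!\varphi)^2\det h}\,\Big],\qquad\hat h=h+b_i\otimes b_i.\tag{6}$$

As $\varepsilon\to0$ the $\varphi_i$ become auxiliary fields, but they do not decouple.

Consider first fields independent of $t$ and $x$. The function $W$ is invariant under $x\to-x$, so it is even under a simultaneous change of sign of the components of $H$ with one or three legs along $\mathbb R^3$. Its derivative in those directions therefore vanishes when they do. Varying $b_i$ gives the whole of $K$:

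$$K=\varepsilon\,dx^i\wedge e_i,\qquad e_i=-*_{\hat h}b_i.\tag{7}$$

The full equations (2) thus hold, for any $\varepsilon$, exactly when

$$d_\Sigma*_{\hat h}b_i=0.\tag{8}$$

Locally $b_i=d\xi_i$, and (8) says that the graph of $\xi$ in $\Sigma\times\mathbb R^3$ is a minimal surface.

We can now see why zero modes are not enough. If only one of the $b_i$ is non-zero, (8) reads $d(*_hb/\sqrt{1+|b|^2})=0$. Suppose that this held for a non-zero $h$-harmonic form $b$ and also for $*_hb$. Then $d|b|^2\wedge*_hb=d|b|^2\wedge b=0$, so $|b|$ would be constant. For $g\geq2$ every one-form has a zero, so this is impossible. The zero mode truncation is inconsistent for every metric on such a surface.

To solve (8) we introduce an independent conformal structure, as one does for the string. This is also the method of Schoen and Yau for constructing minimal surfaces [10]; see [11] for its use with targets $\mathbb R^n$. The inequality of arithmetic and geometric means gives $\sqrt{\det\hat h}\leq\frac12\sqrt j\,j^{ab}\hat h_{ab}$. Equality holds only when $j$ is the conformal class of $\hat h$, which is also the only stationary point of the right-hand side. Hence

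$$\int_\Sigma\sqrt{\det\hat h}=\min_j\mathcal E(j,\varphi),\qquad\mathcal E=\tfrac12\int_\Sigma b_i\wedge*_jb_i+\tfrac12\int_\Sigma\sqrt j\,j^{ab}h_{ab}.\tag{9}$$

We minimize over $\varphi$ first. This makes the $b_i$ harmonic with respect to $j$. The first term of $\mathcal E$ becomes $\frac12\mathcal M_{MN}(m)\,\mathbf B^M\!\cdot\mathbf B^N$, which sees only the class $m$ of $j$. The second term is the Dirichlet energy of the identity map from $(\Sigma,j)$ to $(\Sigma,h)$. Varying $j$ within its class is the same as varying this map.

We use two known results, both valid for the metrics $h$ that we allow.

(i) For each $j$ there is a harmonic map $(\Sigma,j)\to(\Sigma,h)$ homotopic to the identity. It minimizes the energy, is unique (up to translations on the torus), depends smoothly on $j$, and is a diffeomorphism [12].

(ii) Its energy is a smooth function on $\mathcal T_g$ with compact sublevel sets [10].

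The second result is usually stated for hyperbolic $h$. It extends to our case because any metric is bounded below by a multiple of a hyperbolic one. For the torus it is visible in (15) below.

By (i), each class $m$ has a unique representative $j_m$ for which the identity map is harmonic. We define

$$V(m)=\min_{j\in m}\ \tfrac12\int_\Sigma\sqrt j\,j^{ab}h_{ab},\tag{10}$$

where the minimum is attained at $j_m$. The least energy with given fluxes is therefore

$$\mathcal H(\mathbf B)=\min_\varphi\int_\Sigma\sqrt{\det\hat h}=\min_{m\in\mathcal T_g}\Big[\tfrac12\mathcal M_{MN}(m)\,\mathbf B^M\!\cdot\mathbf B^N+V(m)\Big].\tag{11}$$

By (ii) the minimum on the right exists for every $\mathbf B$, however large. The $j_m$-harmonic forms at that point are smooth, attain the minimum on the left, and so solve (8).

Any other solution of (8) arises in the same way. The solutions are the stationary points of $\mathcal E$ in both $j$ and $\varphi$. Stationarity in $\varphi$ says that the $b_i$ are $j$-harmonic. The first term of $\mathcal E$ is then stationary when $j$ is moved by a diffeomorphism, since this amounts to changing the $b_i$ by exact forms. Stationarity of the second term under such variations says that $j=j_m$. Every variation of $j$ is an infinitesimal diffeomorphism plus a change of $m$, so what remains is stationarity in $m$.

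Hence *the solutions of (8) are in one-to-one correspondence with the critical points of the bracket in (11)*. In a complex coordinate $z$ for $j_m$, the condition for a critical point is $\hat h_{zz}=0$, that is,

$$h_{zz}\,dz^2=-\tfrac14\,\mathbf Z^I\!\cdot\mathbf Z^J\,\omega_I\omega_J.\tag{12}$$

Both sides are holomorphic quadratic differentials, the left one because the identity map is harmonic. For $g\geq2$, the partial differential equation (8) has thus been replaced by $3g-3$ complex equations.

We now let the fields depend on $t$ and $x$. At $\varepsilon=0$ the action (6) contains no spacetime derivatives of $\varphi$, so the elimination can be done point by point. The result is

$$\boxed{\,S=\int d^4x\Big[-\tfrac12L_{MN}\dot{\mathbf A}^M\!\cdot\mathbf B^N-\tfrac12\mathcal M_{MN}(m)\,\mathbf B^M\!\cdot\mathbf B^N-V(m)\Big]\,}\tag{13}$$

where $m(t,x)\in\mathcal T_g$ is an auxiliary field.

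The potential $V$ makes no reference to a basis of cycles, so $Sp(2g,Z)$ duality is manifest. Every element of this group is induced by a diffeomorphism $f$ of $\Sigma$. We may therefore also regard the duality as relating the backgrounds $h$ and $f^*h$, through $\mathcal H_{f^*h}(f^*\mathbf B)=\mathcal H_h(\mathbf B)$.

Since (13) is quadratic in the gauge fields, half of them are easily eliminated. Write $\mathbf B^M=(\mathbf B^I,\mathbf D_I)$. After integrating by parts, the first term is $-\dot{\mathbf A}^I\cdot\mathbf D_I$. We treat $\mathbf D_I$ as independent and impose $\nabla\cdot\mathbf D_I=0$ with a multiplier $A_0^I$. The first term becomes $\mathbf E^I\cdot\mathbf D_I$, with $\mathbf E=\nabla A_0-\dot{\mathbf A}$.

By (4), the equation for $\mathbf D$ is $\mathbf D=Y\mathbf E+X\mathbf B$, so that $\mathbf Z=\mathbf B-i\mathbf E$. Substituting back, with the convention $\frac14F_{\mu\nu}\tilde F^{\mu\nu}=\mathbf E\cdot\mathbf B$, we obtain

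$$\boxed{\,\mathcal L=-\tfrac14Y_{IJ}(m)F^I_{\mu\nu}F^{J\mu\nu}+\tfrac14X_{IJ}(m)F^I_{\mu\nu}\tilde F^{J\mu\nu}-V(m)\,}\tag{14}$$

This is manifestly Lorentz invariant. The couplings are the periods of the auxiliary complex structure, and the background metric enters only through $V$. By (12), the two complex structures agree when $F=0$.

As a check, take a flat torus of area $\mathcal V$ and modulus $X_0+iY_0$. The harmonic maps are affine, and (4) gives

$$V=\mathcal V\,\frac{(X-X_0)^2+Y^2+Y_0^2}{2YY_0}.\tag{15}$$

Put $X=X_0+Y_0x'$ and $Y=Y_0y'$. Also put $Q=Y_0(\mathbf B^2-\mathbf E^2)/\mathcal V$ and $P=Y_0\,\mathbf E\cdot\mathbf B/\mathcal V$. Then

$$\mathcal L=X_0\,\mathbf E\cdot\mathbf B-\mathcal V\Big[\tfrac12y'Q-x'P+\frac{x'^2+y'^2+1}{2y'}\Big].$$

The bracket is stationary at $x'=y'P$ and $y'=(1+Q-P^2)^{-1/2}$, where it equals $\sqrt{1+Q-P^2}$. So

$$\mathcal L=-\sqrt{-\det\big(\sqrt{\mathcal V}\,\eta_{\mu\nu}+\sqrt{Y_0}\,F_{\mu\nu}\big)}+\tfrac14X_0F_{\mu\nu}\tilde F^{\mu\nu}.$$

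This is the Born-Infeld theory of [3], including its axion. For $g=1$, (14) is the auxiliary field form of that theory due to Roček and Tseytlin [13], and their two auxiliary scalars are the modulus of $j$.

## Comparison with six dimensions

Every constant solution of (13) lifts exactly, as we have seen. For varying fields we used an ansatz and took a limit in the action, and both steps need justification. We now give it, in the range where the momentum density is less than the tension, $\lambda_1\lambda_2<1$. The same condition appears in uniqueness theorems for minimal graphs [14].

We need an inequality for $W$. Let $K$ be a two-form with skew eigenvalues $1>\kappa_1\geq\kappa_2\geq0$, and put $U(K)=-\sqrt{(1-\kappa_1^2)(1-\kappa_2^2)}$. This is a smooth function of $K$. Von Neumann's trace inequality gives $K\cdot H\leq\kappa_1\lambda_1+\kappa_2\lambda_2$. Applying the Cauchy-Schwarz inequality twice,

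$$K\cdot H-U(K)\leq\kappa_1\lambda_1+\sqrt{\lambda_2^2+1-\kappa_1^2}\leq W(H)\qquad\text{for all }H.\tag{16}$$

Let $H_0$ have $\lambda_1\lambda_2<1$ and put $K_0=W'(H_0)$. Then $K_0$ is skew-diagonal in the same frame as $\tilde H_0$, with $\kappa_a=\partial W/\partial\lambda_a$. This gives

$$1-\kappa_a^2=\frac{1-\lambda_1^2\lambda_2^2}{1+\lambda_a^2}>0,\qquad K_0\cdot H_0=\frac{\lambda_1^2+\lambda_2^2+2\lambda_1^2\lambda_2^2}{W},\qquad-U(K_0)=\frac{1-\lambda_1^2\lambda_2^2}{W}.$$

So (16) is an equality at $(K_0,H_0)$, and it follows that $U'(K_0)=H_0$.

Now put $H=H_0+\delta$ and $K=K_0+sn$ in (16), where $n$ is a unit two-form with $n\cdot\delta=|\delta|$. Expanding $U$ shows that $W(H)-W(H_0)-K_0\cdot\delta\geq s|\delta|-Cs^2$ for $0\leq s\leq s_0$. The best choice of $s$ gives

$$W(H_0+\delta)-W(H_0)-W'(H_0)\cdot\delta\ \geq\ c\,\nu(\delta),\qquad\nu(\delta)=\min(|\delta|,|\delta|^2).\tag{17}$$

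This holds for every three-form $\delta$. The constant $c>0$ is uniform for $H_0$ in compact subsets of $\{\lambda_1\lambda_2<1\}$.

Let $\mathcal U$ be the set of fluxes $\mathbf B$ for which (8) has a solution with $\lambda_1\lambda_2<1$ everywhere on $\Sigma$. It contains $\mathbf B=0$. It also contains fluxes of any strength with all the $\mathbf B^M$ parallel, since then $\lambda_2=0$.

Integrate (17) over $\Sigma$, comparing such a solution with any other $b_i$ in the same classes. The linear term vanishes by (8), so the solution is the unique minimizer in (11). Also $W''>0$ by (17), so the linearization of (8) is elliptic and is invertible on functions of zero mean. By the implicit function theorem $\mathcal U$ is open, and on it the $b_i$ depend smoothly on $\mathbf B$.

On $\mathcal U$, with $m$ at its minimum, the field equations of (13) are

$$L_{MN}\dot{\mathbf B}^N=\nabla\times\frac{\partial\mathcal H}{\partial\mathbf B^M},\qquad\frac{\partial\mathcal H}{\partial B_i^M}=\mathcal M_{MN}B_i^N=-\int_\Sigma\gamma_M\wedge e_i,\qquad\nabla\cdot\mathbf B^M=0.\tag{18}$$

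These equations are causal. Integrating (17) between the solutions for two nearby fluxes shows that $\mathcal H''>0$, so the system is symmetric hyperbolic. By (11), $\mathcal H$ lies below the quadratic function obtained by freezing $m$, and touches it, so $\mathcal H''\leq\mathcal M$.

The frequencies of small waves with wave vector $\mathbf k$ are the eigenvalues of $\mathcal H''^{1/2}\,\Pi\,\mathcal H''^{1/2}$, where $\Pi=L\otimes(\mathbf k\times)$ is symmetric. This matrix equals $O^T(\mathcal M^{1/2}\Pi\mathcal M^{1/2})O$, where $O=\mathcal M^{-1/2}\mathcal H''^{1/2}$ has norm at most one. The middle factor has the Maxwell eigenvalues $0,\pm|\mathbf k|$. No wave is therefore faster than light.

Now make $x$ periodic, and take a smooth solution of (18) for $0\leq t\leq T$ with values in $\mathcal U$. At each point let $b_i$ be the corresponding solution of (8). Equations (18) say that the closed one-forms $\nabla\cdot b$ and $\dot b_i+(\nabla\times e)_i$ on $\Sigma$ are exact. Define functions $f$ and $k_i$, of zero mean on $\Sigma$, by

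$$d_\Sigma f=\nabla\cdot b,\qquad d_\Sigma k_i=-\dot b_i-(\nabla\times e)_i.$$

Then $\dot f+\nabla\cdot k$ is constant on $\Sigma$ and has zero mean, so it vanishes. It follows that the forms

$$\bar H=\varepsilon\,(\sigma^i\wedge b_i+f\,d^3x),\qquad\bar K=\varepsilon\,(dx^i\wedge e_i+k_i\sigma^i)\tag{19}$$

satisfy $d\bar H=0$ and $\dot{\bar H}=-d\bar K$ exactly. In the metric $dx^2+\varepsilon^2h$, the first term of each is of order one and the second is of order $\varepsilon$. By (7), the remainder $r=\bar K-W'(\bar H)$ and its time derivative are both $O(\varepsilon)$.

Let $H$ be any smooth solution of the full equations (2), with no ansatz, and put $\delta=H-\bar H$. We compare the two by the relative energy method [15]. Writing $\langle\ \rangle$ for the average over $N^5$, define

$$R=\langle W(H)-W(\bar H)-\bar K\cdot\delta\rangle.$$

For any two two-forms, $\int K\wedge dK'=-\int K'\wedge dK$. Hence $\langle K\cdot\dot H\rangle=\langle\bar K\cdot\dot{\bar H}\rangle=0$ and $\langle\bar K\cdot\dot H\rangle=-\langle K\cdot\dot{\bar H}\rangle$. These give

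$$\dot R=\Big\langle\big[W'(H)-W'(\bar H)-W''(\bar H)\delta\big]\cdot\dot{\bar H}-\dot r\cdot\delta\Big\rangle.\tag{20}$$

No derivative along $\Sigma$ appears here, and so there is no factor of $1/\varepsilon$.

Below, $C$ denotes constants that depend only on $h$ and on the four-dimensional solution. The square bracket in (20) is at most $C\nu(\delta)$. For $|\delta|\leq1$ this is Taylor's theorem, and for $|\delta|\geq1$ it follows from $|W'(H)|\leq C(1+|H|)$. For small $\varepsilon$, both $|r\cdot\delta|$ and $|\dot r\cdot\delta|$ are at most $\frac c2\nu(\delta)+C\varepsilon^2$. Together with (17) this gives

$$R\geq\tfrac c2\langle\nu(\delta)\rangle-C\varepsilon^2,\qquad\dot R\leq C\langle\nu(\delta)\rangle+C\varepsilon^2.$$

Suppose that initially $\langle|\delta|^2\rangle\leq\varepsilon^2$. Since $W$ grows at most quadratically, $R(0)\leq C\varepsilon^2$. Gronwall's inequality then yields

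$$\langle\nu(H-\bar H)\rangle\leq C\varepsilon^2,\qquad\text{and hence}\qquad\langle|H-\bar H|\rangle\leq C\varepsilon,\tag{21}$$

for as long as $H$ exists in $[0,T]$. Thus *a six-dimensional solution that starts within $O(\varepsilon)$ of the lift stays within $O(\varepsilon)$ of it*. The fields need not be weak.

## The duality group

In the free theory each surface gives a $U(g)$ group of duality rotations, and any two surfaces give theories related by $Sp(2g,\mathbb R)$. On tori of equal area both properties survive in the non-linear theory. We now take $g\geq2$ and metrics $h,h'$ of curvature $-1$, and ask which $\Lambda\in Sp(2g,\mathbb R)$ satisfy

$$\mathcal H_{h'}(\Lambda\mathbf B)=\mathcal H_h(\mathbf B)\qquad\text{for all }\mathbf B.\tag{22}$$

We begin with $h'=h$ and strong fields. Put $\mathbf B^M=s\,c^M\mathbf n$, with $\mathbf n$ a unit vector and $c\in H^1(\Sigma,\mathbb R)$. Since $|b|\leq\sqrt{1+|b|^2}\leq1+|b|$,

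$$\lim_{s\to\infty}\frac{\mathcal H}{s}=\inf_{b\in c}\int_\Sigma|b|\,\mathrm{vol}_h\equiv\|c\|.\tag{23}$$

Every symmetry must preserve this norm, which is the stable norm of the surface. For integral $c$, write $b$ as the differential of a map to $\mathbb R/Z$. The integral in (23) is then the mean length of the level sets. So $\|c\|$ is the least length of a system of oriented closed curves dual to $c$, and it is attained by geodesics.

This norm is known to have corners [16]. We prove the version that we need. Write $c\cdot v$ for the intersection number and fix an integral class $c\neq0$. We claim that there is a $\Delta>0$ such that

$$\|nc+v\|+\|nc-v\|-2n\|c\|\geq\Delta\tag{24}$$

for all integers $n\geq1$ and all integral $v$ with $c\cdot v\neq0$.

Let $\Gamma_0$ and $\Gamma_\pm$ be shortest systems for $c$ and $nc\pm v$. Their union represents $(2n+1)c$. If two of its strands cross at an angle of at least $\theta_0$, we can reconnect them in a small disc and save a length $\Delta$ that depends only on $\theta_0$ and $h$. This gives (24). It is therefore enough to find such a crossing with $\tan\theta_0=e^{-\ell}$, where $\ell=\|c\|$.

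Choose a component $\Gamma$ of $\Gamma_0$ with $\Gamma\cdot v\neq0$. The components of a shortest system do not cross, so $\Gamma\cdot c=0$. Hence $\Gamma_+$ and $\Gamma_-$ contain strands that cross $\Gamma$ in opposite senses. If either makes an angle of at least $\theta_0$ with $\Gamma$, we are done.

Otherwise pass to the hyperbolic plane, with metric $dr^2+\cosh^2r\,ds^2$ and a lift of $\Gamma$ at $r=0$. The two strands lift to the geodesics

$$\tanh r=a_1\sinh(s-s_1),\qquad\tanh r=-a_2\sinh(s-s_2),\qquad0<a_1,a_2<e^{-\ell}.$$

They meet at $\tanh r=\zeta$ if $s_2-s_1=\mathrm{arsinh}(\zeta/a_1)+\mathrm{arsinh}(\zeta/a_2)$. For $e^{-\ell}\leq\zeta<1$, the derivative of each term with respect to $\log\zeta$ is at least $1/\sqrt2$. The right-hand side therefore covers an interval longer than $\ell$.

By choosing another lift we can shift $s_2$ by any multiple of the length of $\Gamma$, which is at most $\ell$. So there is a crossing with $\zeta\geq e^{-\ell}$. Let $\psi$ be the angle between a strand and the curve of constant $r$. Clairaut's relation gives $\cosh r\cos\psi\leq1$, so $\sin\psi\geq\tanh r\geq e^{-\ell}$ for both strands. One is rising and the other falling, so they cross at an angle greater than $\theta_0$. This proves (24).

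Now define

$$w(v)=\lim_{s\to0^+}\frac{\|c+sv\|+\|c-sv\|-2\|c\|}{s}.$$

By convexity of the norm, $w$ is a seminorm. By (24), $w(v)\geq\Delta$ for integral $v$ with $c\cdot v\neq0$.

Suppose that $\Xi$ generates a one-parameter group of symmetries. Then $\|c\pm s\,\Xi c\|=\|c\|+O(s^2)$, so $w(\Xi c)=0$. By Dirichlet's approximation theorem, positive integer multiples of $\Xi c$ come arbitrarily close to integral classes $v$. If $c\cdot\Xi c\neq0$, these classes would have $c\cdot v\neq0$ and $w(v)$ arbitrarily small, which is a contradiction.

So $c\cdot\Xi c=0$ for every integral $c$. For a symplectic generator the form $c\cdot\Xi c'$ is symmetric, and therefore $\Xi=0$. The symmetry group is closed and preserves a norm, so it is compact. Hence *on every closed hyperbolic surface the group of duality rotations is finite*.

For most surfaces, weak fields determine all the solutions of (22). Write $h=\rho\,|dz|^2$ and $b_i=u_i\,dz+\bar u_i\,d\bar z+d\varphi_i$, where $u_i\,dz$ is now holomorphic for $h$. With $p_i=u_i+\partial\varphi_i$,

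$$\sqrt{\det\hat h}=\sqrt{(\rho+2|p|^2)^2-4|p\cdot p|^2}=\rho+2|p|^2-\frac{2|p\cdot p|^2}{\rho}+\frac{4|p\cdot p|^2|p|^2}{\rho^2}+\dots$$

Put $q=u\cdot u$ and $J_i=\partial(\bar q\,u_i/\rho)$. The leading terms containing $\varphi$ are $\int(2|\partial\varphi|^2+8\varphi\cdot\mathrm{Re}\,J)$. They are minimized by $\varphi=-2G\,\mathrm{Re}\,J$, where $G$ is the Green function of $-\partial\bar\partial$. So

$$\mathcal H=\int\Big(\rho+2|u|^2-\frac{2|q|^2}{\rho}+\frac{4|q|^2|u|^2}{\rho^2}\Big)-4\iint G(z,z')\,J(z)\cdot\bar J(z')-4\,\mathrm{Re}\,I+O(u^8),\tag{25}$$

$$I=\iint G(z,z')\,J(z)\cdot J(z')=\iint\frac{\bar q(z)\,\bar q(z')}{\rho(z)\,\rho(z')}\;u(z)\cdot u(z')\;\partial_z\partial_{z'}G.\tag{26}$$

The last integral is a principal value. The terms containing $G$ describe the exchange of Kaluza-Klein modes, and are the first that the zero mode ansatz misses.

Assume that $\Sigma$ is not hyperelliptic, trigonal or a plane quintic. This holds for a generic surface with $g\geq5$. Two classical theorems then apply [17]. By Noether's theorem, products of holomorphic one-forms span the holomorphic quadratic differentials. By the Enriques-Babbage theorem, the canonical image of $\Sigma$ in $\mathbb P^{g-1}$ is the common zero set of the quadrics that contain it.

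Let $\Lambda$ satisfy (22). It preserves $L$ and matches the quadratic terms in (25), so it is a unitary map between the holomorphic one-forms of the two surfaces.

The quartic term is proportional to the Hermitian form $\int|Q^{IJ}\omega_I\omega_J|^2/\rho$ on symmetric tensors $Q$, evaluated at $Q=u_i\otimes u_i$. These values determine the form by polarization. Its null space is the space of quadrics containing the canonical curve. So $\Lambda$ matches these spaces for the two surfaces.

The induced projective map thus takes the canonical image of the second surface into that of the first, and hence onto it. The second surface cannot be hyperelliptic, since its canonical image would then be rational. So the map is a biholomorphism $f$ of the surfaces, and therefore an isometry of their hyperbolic metrics. It follows that $\Lambda=e^{i\theta}f^*$, where $u\to e^{i\theta}u$ is a symmetry of $\mathcal H_h$.

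This rotation multiplies $I$ by $e^{-2i\theta}$ and leaves the other displayed terms of (25) unchanged. It remains to show that $I$ does not vanish identically. If it did, we could treat $u$ and $\bar u$ as independent and polarize. By Noether's theorem we would obtain

$$\iint\frac{\bar q_1(z)\,\bar q_2(z')}{\rho(z)\,\rho(z')}\;Q^{IJ}\omega_I(z)\,\omega_J(z')\;\partial_z\partial_{z'}G=0\tag{27}$$

for all symmetric $Q$ and all holomorphic quadratic differentials $q_1,q_2$.

Take $Q$ to be a non-zero quadric containing the canonical curve. Then $Q^{IJ}\omega_I(z)\omega_J(z')$ is symmetric and vanishes at $z=z'$, so it vanishes there to second order. The kernel $\partial_z\partial_{z'}G$ is holomorphic apart from a double pole at $z=z'$. Their product is thus non-zero, and is a holomorphic quadratic differential in each variable. (The same product describes the second fundamental form of the period map [18].) Equation (27) says that it is orthogonal to all such objects, itself included, which is impossible.

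So $e^{i\theta}=\pm1$. *For these surfaces, (22) holds if and only if $\Lambda=\pm f^*$ for an orientation preserving isometry $f$.* In particular $\Lambda$ lies in $Sp(2g,Z)$, and the classical four-dimensional theory determines the Riemann surface.

## Discussion

The action (14) has the same general shape as the auxiliary field actions of Andrianopoli, D'Auria and Trigiante [9]. In their models the potential is chosen to be linear in $\mathcal M$, and it can preserve $U(g)$. Here both the space of auxiliary fields and the potential are derived from six dimensions, and on a hyperbolic surface no continuous duality is preserved. For $g\geq2$ there are $6g-6$ real auxiliary fields, which is also the number of independent Lorentz invariants of $g$ field strengths.

The method suggests an extension to other chiral two-form theories. The causal theories of [7] have energy densities of the form

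$$W=\min_{\phi\geq0}\Big[\tfrac12e^{-\phi}\lambda_1^2+\tfrac12e^{\phi}\lambda_2^2+\Psi(\phi)\Big],$$

with $\Psi=\cosh\phi$ for the five-brane. We can read $e^\phi$ as the dilatation of $j$ relative to $h$. The steps leading to (11) then formally give the potential $V(m)=\inf_{j\in m}\int\Psi(\phi)\,\mathrm{vol}_h$. Smooth minimizers are no longer supplied by the theory of harmonic maps, and we make no claim about lifting solutions in that case.

Our results have the following limits. As in [3], the six-dimensional metric is a fixed background, and the scalar zero mode of the two-form is not excited at leading order. We have not embedded the background in eleven-dimensional supergravity. Formula (11) and the exact constant solutions hold for all fluxes, whereas uniqueness of the minimum, causality and the estimate (21) are proved only on $\mathcal U$. Related energy functions on Teichmüller space can have several critical points [11], so there may be more than one branch at large momentum density. Finally, (21) controls a six-dimensional solution while it exists, and does not bound its lifetime.

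## Conclusions

The non-linear self-dual two-form on a Riemann surface of any genus $g\geq1$ reduces to the multi-field Born-Infeld theory (13), (14), and the torus reduction is its first case. All orders in the field strength, including the effect of the Kaluza-Klein modes, are contained in one function on Teichmüller space, the energy of a harmonic map. The theory is Lorentz invariant, and its $Sp(2g,Z)$ duality is the action of the mapping class group. On a hyperbolic surface the interactions themselves break continuous duality, before any quantization of charge.
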